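\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\cCN}{\mathcal{CN}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Secrecy Capacity of Fading Channels with\\ Arbitrary Transmitter Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block-fading wire-tap channel is studied with arbitrary fading distributions and arbitrary public side information at the transmitter, ranging from exact knowledge of the gains to none. The secrecy capacity for long coherence blocks is determined explicitly, together with the optimal power allocation. For every block length $T$, the secrecy capacity is shown to lie at most $11/\sqrt{T}$ nats below this formula, whatever the fading, the side information and the power. A necessary and sufficient condition is given for the formula to be exact at finite $T$. When the transmitter knows only the gain of the destination, the coefficient of $1/\sqrt{T}$ is found exactly, so the order of the gap cannot be improved. For every $T$, including fast fading, the low-power slope of the secrecy capacity is obtained and the channels with positive secrecy capacity are characterized.
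\end{abstract}

\section{Introduction}

The wire-tap channel of Wyner \cite{Wyner} models a source node that must deliver a message to a destination while hiding it from a second receiver. Csisz\'ar and K\"orner \cite{CK} expressed its secrecy capacity as a maximum over an auxiliary random variable. For fading channels, the difficulty of evaluating this maximum depends on the channel state information (CSI) at the source. Liang and Poor \cite{LP} evaluated it, and found the optimal power allocation, when the source knows the gains of both receivers; see also \cite{LPS,GLE}. Gopala, Lai and El~Gamal \cite{GLE} solved the case where the source knows exactly the gain of the destination alone, in the limit of long coherence blocks.

Less is known in other cases. Bounds for fast fading without the wire-tapper's CSI were given in \cite{KTW,LYT}. Bounds for estimated or quantized CSI were given in \cite{RKA1,RKA2,HRA}; those for quantized CSI meet as the feedback rate tends to infinity. With no CSI at the source, the capacity is known when the two gains are stochastically ordered \cite{LJ,LJSMJ}, and when the destination is less noisy than the wire-tapper \cite{Leroy}. For unordered gains, \cite{LJ} gives an upper bound and a layered achievable scheme.

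In this paper, we let the source observe an arbitrary public variable $S$, and we assume no ordering of the power gains $G_1$ (destination) and $G_2$ (wire-tapper). Let $C_T(P)$ be the secrecy capacity for coherence blocks of $T$ symbols and average power $P$. Our main result is that $C_T(P)$ converges to
\[
C_\infty(P)=\max_{\mE[P(S)]\le P}\ \mE\int_0^{P(S)}\max_{0\le a\le b\le\infty}
\int_a^b\frac{\Pr(G_1>s|S)-\Pr(G_2>s|S)}{(1+ps)^2}\,ds\,dp ,
\]
and that $0\le C_\infty-C_T\le 11/\sqrt T$ for every $T\ge1$. The formulas of \cite{LP}, \cite{GLE} and \cite{LJ} are special cases.

We then ask whether $C_T=C_\infty$ at finite $T$, as happens with full CSI. We show that this fails in general, and we identify exactly the channels for which it holds. They include unordered channels, whose fast-fading secrecy capacity is thereby determined. For the model of \cite{GLE} we find the exact first correction in $T$. For all channels and all $T$ we find the capacity per unit power. We do not obtain the exact value of $C_T(P)$ when it is strictly below $C_\infty(P)$.

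Several of our tools come from earlier work. The converse uses the relation between mutual information and minimum mean-square error (MMSE) \cite{GSV} and the single-crossing property of the MMSE \cite{GWSV}. Integrating the MMSE against a difference of fading tails is the method of Tse and Yates \cite{TY} for broadcast channels. The asymptotic MMSE of superposition and tree codes with a fixed number of layers was found in \cite{MGS,BS}, and layered wire-tap codes were used under delay constraints in \cite{LLPS}. Two further steps are needed here. We show that the power layers can be optimized separately without violating their decoding order. We also construct nested tree codes whose loss does not grow with the number of layers.

All logarithms are natural. We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $x^+=x\vee0$ and $x^-=(-x)^+$. The density of $\cCN(0,vI)$ on $\mathbb C^T$ is $\phi_v$. The standard real normal density and distribution function are $\varphi$ and $\Phi$.

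Section~\ref{sec:block} states a result for one coherence block, and Section~\ref{sec:proof} proves it. Section~\ref{sec:fading} applies it to the fading channel, and Section~\ref{sec:second} derives the correction term. Examples are given in Section~\ref{sec:num}.

\section{Single-Block Wire-tap Channel}\label{sec:block}

Let $G_1,G_2$ be nonnegative random variables with $\mE\ln(1+G_1)<\infty$. For an input $X\in\mathbb C^T$, let
\[
Y_s=\sqrt s\,X+N,\qquad N\sim\cCN(0,I).
\]
A \emph{scheme} is a triple $(Q,U,X)$, independent of the gains and the noise, in which $U$ takes finitely many values and $Q$ lies in a standard Borel space. Its \emph{power} is $\mE\|X\|^2/T$, and its \emph{rate} is
\begin{equation}
r=\mE J(G_1)-\mE J(G_2),\qquad J(s)=\tfrac1T I(U;Y_s|Q).
\end{equation}
Let $c_T(P)$ be the supremum of the rates of schemes with power at most $P$. This function is nonnegative and nondecreasing. It is concave, because $Q$ can be used for time sharing.

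We define $w(s)=\Pr(G_1>s)-\Pr(G_2>s)$ and
\begin{equation}\label{eq:defs}
D_p(a,b)=\int_a^b\frac{w(s)\,ds}{(1+ps)^2},\qquad
\psi(p)=\max_{0\le a\le b\le\infty}D_p(a,b)\quad(p>0),\qquad
\Psi(P)=\int_0^P\psi(p)\,dp .
\end{equation}
Since $w(s)\le\Pr(G_1>s)$, we have $\Psi(P)\le\mE\ln(1+G_1P)<\infty$. We also define
\[
\sigma=\sup_{0\le a\le b<\infty}D_0(a,b)\in[0,\infty].
\]
As $w$ is right-continuous, $\sigma=0$ if and only if $w\le0$ everywhere.

\begin{theorem}\label{th:block}
For all $T\ge1$ and $P>0$,
\begin{equation}\label{eq:block}
\Psi(P)-\frac{11}{\sqrt T}\le c_T(P)\le\Psi(P).
\end{equation}
If $\sigma>0$, then $c_T(P)=\Psi(P)$ if and only if
\begin{equation}\label{eq:cond}
D_0(0,t)\ge0\quad\text{and}\quad D_P(t,\infty)\ge0\qquad\text{for all }0\le t<\infty .
\end{equation}
In that case $c_T(P)=\mE\ln(1+G_1P)-\mE\ln(1+G_2P)$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. The formula simplifies when one pair $(a,b)$ is optimal for all $p$.

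\begin{corollary}\label{cor:one}
If $w\ge0$ on $[a,b)$ and $w\le0$ elsewhere, then
\[
\lim_{T\to\infty}c_T(P)=\Psi(P)=\int_a^b\frac{P\,w(s)}{1+Ps}\,ds .
\]
\end{corollary}

\begin{remark}
One may think of $p$ as indexing a thin layer of the input, with the layers not yet decoded having total power $p$. The layer can be decoded when the gain exceeds $b$. If $U$ is known, it can be decoded when the gain exceeds $a$. Hence it adds to $J'(s)$ only for $a<s<b$.
\end{remark}

\section{Proof of Theorem \ref{th:block}}\label{sec:proof}

\subsection{The optimal thresholds}

\begin{lemma}\label{lem:thr}
The maximizers $(a(p),b(p))$ in \eqref{eq:defs} can be chosen nonincreasing in $p$. The function $\psi$ is continuous, $\psi(p)\le\sigma\wedge(1/p)$, and $\psi(0+)=\sigma$. If $\sigma>0$, then $\psi$ is positive and strictly decreasing.
\end{lemma}

\begin{IEEEproof}
Let $0\le p\le p'$ with $p'>0$. The function $((1+ps)/(1+p's))^2$ equals $\Pr(\tau>s)$ for a random variable $\tau\in(0,\infty]$, which is finite if $p=0$. Therefore
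\begin{equation}\label{eq:mix}
D_{p'}(a,b)=\mE\,D_p(a\wedge\tau,b\wedge\tau).
\end{equation}
Let $p>0$ and let $(a,b)$ maximize $D_p$. For $x\le y$,
\begin{equation}\label{eq:mod}
D_p(a\wedge x,b\wedge y)+D_p(a\vee x,b\vee y)=D_p(a,b)+D_p(x,y),
\end{equation}
so $D_p(a\wedge x,b\wedge y)\ge D_p(x,y)$. Taking $(x,y)=(a'\wedge\tau,b'\wedge\tau)$ and using \eqref{eq:mix}, we obtain
\[
D_{p'}(a\wedge a',b\wedge b')\ge D_{p'}(a',b')\qquad\text{for all }a'\le b'.
\]
With $p'=p$, this shows that the compact set of maximizers in $[0,\infty]^2$ is closed under coordinatewise minima, so it has a least element. With $p'>p$, it shows that the least element is nonincreasing in $p$.

Since $|w|\le1$, we have $\psi(p)\le1/p$ and $|\psi(p)-\psi(p')|\le|1/p-1/p'|$. Equation \eqref{eq:mix} with $p=0$ gives $\psi\le\sigma$. Also $D_p(a,b)\to D_0(a,b)$ as $p\to0$ for finite $b$, so $\psi(0+)=\sigma$. If $\sigma>0$, then $w>0$ on an interval, and so $\psi>0$. For $0<p<p'$, the variable $\tau$ takes arbitrarily small values, and \eqref{eq:mix} gives $\psi(p')\le\mE[\psi(p)\wedge\tau]<\psi(p)$.
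\end{IEEEproof}

\subsection{Converse}

For a pair $(\Theta,X)$ independent of the noise, with $\mE\|X\|^2\le TP$, let
\[
m(s)=\tfrac1T\mE\big\|X-\mE[X|Y_s,\Theta]\big\|^2 .
\]
By \cite{GSV}, $I(X;Y_s|\Theta)=T\int_0^s m(t)\,dt$.

Observing $Y_s$ together with an independently corrupted $Y'=\sqrt tX+N'$ is equivalent to observing $Y_{s+t}$. With $\hat X=\mE[X|Y_s,\Theta]$, the estimator
\begin{equation}\label{eq:lin}
\hat X+\frac{\sqrt t\,m(s)}{1+t\,m(s)}\big(Y'-\sqrt t\hat X\big)
\end{equation}
shows that $m(s+t)\le m(s)/(1+t\,m(s))$. Since $m(0)\le P$, it follows that
\begin{equation}\label{eq:rho}
m(s)=\frac{\rho(s)}{1+s\rho(s)}=\int_0^{\rho(s)}\frac{dp}{(1+ps)^2}
\end{equation}
for a nonincreasing function $\rho:(0,\infty)\to[0,P]$. This is the single-crossing property. We call $\rho$ the \emph{profile} of $X$ given $\Theta$.

Now take a scheme with power at most $P$. Let $\rho_b$ and $\rho_a$ be the profiles of $X$ given $Q$ and given $(Q,U)$, so that $\rho_a\le\rho_b$. We have $TJ(s)=I(X;Y_s|Q)-I(X;Y_s|Q,U)$ and $r=\int_0^\infty J'(s)w(s)\,ds$. Hence
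\begin{equation}\label{eq:rate}
r=\int_0^P\!\!\int_0^\infty\one\{\rho_a(s)\le p<\rho_b(s)\}\frac{w(s)}{(1+ps)^2}\,ds\,dp
=\int_0^PD_p\big(a(p),b(p)\big)\,dp,
\end{equation}
where $a(p)=\sup\{s:\rho_a(s)>p\}$, $b(p)=\sup\{s:\rho_b(s)>p\}$ and $\sup\emptyset=0$. The integrals converge absolutely because $J$ is bounded. Therefore $r\le\Psi(P)$.

\subsection{Achievability}

Put $\delta=1/\sqrt T$. Take numbers $P=q_0>\dots>q_K=0$ and integers $0=\ell_0\le\dots\le\ell_K$. Form a rooted tree in which each node at depth $k-1$ has $2^{\ell_k-\ell_{k-1}}$ children. Give each edge that ends at depth $k$ an independent label with law $\cCN(0,(q_{k-1}-q_k)I)$. Let $Q$ be the collection of labels, and let $X$ be the sum of the labels on the path to a uniformly chosen leaf. This \emph{tree code} has power $P$. We call the depth $k$, and the point $q_k$, \emph{active} if $k=K$ or $\ell_{k+1}>\ell_k$.

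\begin{lemma}\label{lem:tree}
Let $\theta_k=(\ell_k\ln2)/T+\ln(1+sq_k)$. Then
\[
-\delta\ln\sum_{k\text{ active}}e^{-\theta_k/\delta}-\frac\delta2\ \le\ \frac1TI(X;Y_s|Q)\ \le\ \min_k\theta_k .
\]
\end{lemma}

\begin{IEEEproof}
The node at depth $k$ has entropy $\ell_k\ln2$, and the rest of the path has power $q_k$. The chain rule gives the upper bound.

Let $X_{(k)}$ be the sum of the first $k$ labels on the path. The variable $\chi_k=\|Y_s-\sqrt sX_{(k)}\|^2/(1+sq_k)$ has the Gamma law with shape $T$ and scale $1$. The fraction of leaves that share exactly $k$ edges with the chosen leaf is at most $2^{-\ell_k}$, and is zero unless $k$ is active. Average the output density $p(Y_s|Q)$ over the labels off the chosen path. The result is at most
\[
\sum_{k\text{ active}}2^{-\ell_k}\phi_{1+sq_k}\big(Y_s-\sqrt sX_{(k)}\big)
=\pi^{-T}\sum_{k\text{ active}}e^{-T\theta_k-\chi_k}.
\]
We use Jensen's inequality, then $(\sum x_k)^\delta\le\sum x_k^\delta$, and then Jensen's inequality again:
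\[
I(X;Y_s|Q)\ge-\mE\ln\sum_{k\text{ active}}e^{-T\theta_k-(\chi_k-T)}
\ge-\frac1\delta\ln\sum_{k\text{ active}}e^{-\delta T\theta_k}\,\mE e^{-\delta(\chi_k-T)} .
\]
Finally, $\ln\mE e^{-\delta(\chi_k-T)}=T(\delta-\ln(1+\delta))\le1/2$ and $\delta T=1/\delta$.
\end{IEEEproof}

Let $a(\cdot)\le b(\cdot)\le\bar s<\infty$ be nonnegative nonincreasing functions. We construct a scheme with power $P$ and rate
\begin{equation}\label{eq:goal}
r\ge\int_0^PD_p(a(p),b(p))\,dp-11\delta .
\end{equation}
This is enough. Indeed, for the thresholds of Lemma~\ref{lem:thr}, the quantity $D_p(a\wedge\bar s,b\wedge\bar s)$ is nonnegative by \eqref{eq:mod} and tends to $\psi(p)$ as $\bar s\to\infty$. Fatou's lemma then gives the lower bound in \eqref{eq:block}.

\emph{Step 1: The target.} Let $\gamma(s,p)=s/(1+ps)$. For $c\in\{a,b\}$ and $0\le p\le P$, define
\[
R_c(p)=\int_p^P\gamma(c(x),x)\,dx,\qquad f^c_s(p)=R_c(p)+\ln(1+sp),\qquad \Delta=R_b-R_a .
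\]
The functions $R_a$, $R_b$ and $\Delta$ are nonincreasing and vanish at $P$. The derivative of $f_s^c$ is $\gamma(s,p)-\gamma(c(p),p)$, which has the sign of $s-c(p)$. Hence $f_s^c$ is first nonincreasing and then nondecreasing, and its minimum is
\[
I_c(s)=\int_0^P\gamma(s\wedge c(p),p)\,dp .
\]
Since $\partial_s\gamma=(1+ps)^{-2}$, the function $J^*=I_b-I_a$ satisfies
\[
\mE J^*(G_1)-\mE J^*(G_2)=\int_0^PD_p(a(p),b(p))\,dp .
\]
So \eqref{eq:goal} follows if all values of $J-J^*$ lie in one interval of length $11\delta$.

\emph{Step 2: The grid.} Call an interval $[q,p]$ \emph{$c$-flat} if, for some $t\ge0$, the oscillation (maximum minus minimum) of $f_t^c$ on it is at most $\delta$. For every $s$, the difference $f_s^c-f_t^c$ is monotone. Choosing the endpoint at which it is smallest, we see that a $c$-flat interval satisfies
\begin{equation}\label{eq:flat}
f_s^c(q)\wedge f_s^c(p)\le\min_{[q,p]}f_s^c+\delta\qquad\text{for every }s\ge0 .
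\end{equation}
Intervals of length at most $\delta/\bar s$ are flat, with $t=0$. We may always take $t\le\bar s$, since for $t>\bar s$ we have $(f_t^c)'\ge(f^c_{\bar s})'\ge0$. By compactness, there is a longest flat interval with any given right endpoint.

Starting at $P$ and moving down, split $[0,P]$ into finitely many \emph{cells}, each time taking the longest interval that is $a$-flat or $b$-flat. On every cell but the last, both $f_s^a$ and $f_s^b$ have oscillation at least $\delta$ for every $s$, since otherwise the cell could be extended.

A cell is of type I if it is $b$-flat, and of type II otherwise. Split each cell in the same greedy way into $e$-flat \emph{pieces}, where $e=a$ for type I and $e=b$ for type II. On every piece but the last of its cell, $f_s^e$ has oscillation at least $\delta$ for every $s$. Let $q_0>\dots>q_K$ be the endpoints of all the pieces.

\emph{Step 3: The code.} At the endpoints of cells, set $u=\Delta$ and $v=R_a$. At a grid point $x$ in the interior of a cell $[q,p]$, set
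\begin{align*}
\text{type I:}\quad & v(x)=R_a(x), && u(x)=\Delta(q);\\
\text{type II:}\quad & v(x)=\big(R_b(x)-\Delta(p)\big)\wedge R_a(q), && u(x)=\Delta(p)\vee\big(R_b(x)-R_a(q)\big).
\end{align*}
Both $u(q_k)$ and $v(q_k)$ start at $0$ and are nondecreasing in $k$. In a cell of type II, $u+v=R_b$.

Let $U$ and $U'$ be independent uniform bit strings. A node at depth $k$ is the pair formed by the first $\lceil Tu(q_k)/\ln2\rceil$ bits of $U$ and the first $\lceil Tv(q_k)/\ln2\rceil$ bits of $U'$, and the leaves are the complete pairs $(U,U')$. This defines a tree code, and hence a scheme $(Q,U,X)$. Given $U$, the input is again a tree code, indexed by $U'$.

\emph{Step 4: The estimate.} Fix $s$ and define, on the grid,
\[
\theta^a(x)=v(x)+\ln(1+sx),\qquad\theta^b(x)=u(x)+v(x)+\ln(1+sx).
\]
For the tree given $U$, the numbers $\theta_k$ of Lemma~\ref{lem:tree} exceed $\theta^a(q_k)$ by an amount in $[0,(\ln 2)/T]$. For the full tree, they exceed $\theta^b(q_k)$ by an amount in $[0,(2\ln2)/T]$.

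We have $\theta^c=f_s^c$ at the endpoints of cells, and $\theta^e=f_s^e$ at the endpoints of pieces. So, for either $c$, a minimizer of $f_s^c$ lies in a $c$-flat cell or piece at whose endpoints $\theta^c=f_s^c$. By \eqref{eq:flat},
\begin{equation}\label{eq:up}
\min_k\theta^c(q_k)\le I_c(s)+\delta .
\end{equation}

At an interior grid point $x$ of a cell $[q,p]$,
\begin{align*}
\text{type I:}\quad&\theta^a(x)=f_s^a(x), &&\theta^b(x)=f_s^a(x)+\Delta(q)\ge f_s^b(x);\\
\text{type II:}\quad&\theta^b(x)=f_s^b(x), &&\theta^a(x)=f_s^b(x)-\Delta(p)\ge f_s^a(x).
\end{align*}
The last formula is asserted only if $x$ is active in the tree given $U$. It holds then, because an active point has $v(x)<R_a(q)$. Thus, at the active interior points of a cell, $\theta^c$ is at least $f_s^c$ and differs from $f_s^e$ by a constant.

On each side of a minimizer of $f_s^e$, the values of $f_s^e$ at successive interior points differ by at least $\delta$. Let $\zeta=2\sum_{j\ge0}\exp(-j)<3.17$. The active interior points and the right endpoint of the cell therefore contribute at most
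\[
(1+\zeta)\exp\Big(-\min_{[q,p]}f_s^c/\delta\Big)
\]
to the sum of $\exp(-\theta^c/\delta)$. Next, on each side of a cell containing a minimizer of $f_s^c$, the minima of $f_s^c$ over successive cells differ by at least $\delta$. Summing over the cells and adding the point $0$, we obtain
\begin{equation}\label{eq:low}
\sum_{x\text{ active}}\exp(-\theta^c(x)/\delta)\le\big((1+\zeta)^2+1\big)\exp(-I_c(s)/\delta)\le19\exp(-I_c(s)/\delta).
\end{equation}
Lemma~\ref{lem:tree}, \eqref{eq:up}, \eqref{eq:low} and $1/T\le\delta$ give, for every $s$,
\begin{align*}
-(\ln19+\tfrac12)\delta&\le\tfrac1TI(X;Y_s|Q)-I_b(s)\le(1+2\ln2)\delta,\\
-(\ln19+\tfrac12)\delta&\le\tfrac1TI(X;Y_s|Q,U)-I_a(s)\le(1+\ln2)\delta .
\end{align*}
Hence $J-J^*$ lies in an interval of length $(3+2\ln19+3\ln2)\delta<11\delta$. This proves \eqref{eq:goal}.

\subsection{The case of equality}

\begin{lemma}\label{lem:rigid}
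Fix $T$ and $P$.
(i) A profile that is constant on some open interval is constant on $(0,\infty)$.
(ii) Every sequence of profiles has a subsequence that converges pointwise to a profile.
\end{lemma}

\begin{IEEEproof}
(i) Suppose $\rho(s)=\rho(s+t)$ with $s,t>0$, and write $m=m(s)$. If $m=0$, the law of $X$ given $(Y_s,\Theta)$ is a point mass. The likelihood is positive, so the law of $X$ given $\Theta$ is also a point mass, and $\rho\equiv0$.

If $m>0$, the estimator \eqref{eq:lin} attains the MMSE and is therefore the conditional mean. Condition on $(Y_s,\Theta)$, and put $\tilde X=X-\hat X$ and $\tY=\sqrt t\tilde X+N'$. The density of $\tY$ satisfies
\[
\nabla\ln p(y)=-2\big(y-\sqrt t\,\mE[\tilde X|\tY=y]\big)=-\frac{2y}{1+tm}.
\]
Thus $\tY\sim\cCN(0,(1+tm)I)$, and characteristic functions give $\tilde X\sim\cCN(0,mI)$. Dividing this posterior by the likelihood of $Y_s$, we find that $X$ given $\Theta$ is Gaussian with covariance $(1/m-s)^{-1}I=\rho(s)I$. Hence $\rho$ is constant.

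(ii) For a law $\mu$ on $\mathbb C^T$ and $s>0$, the normalized MMSE is
\[
m_\mu(s)=\frac1s-\frac1{sT}\int\frac{\big\|\int(y-\sqrt sx)\phi_1(y-\sqrt sx)\,\mu(dx)\big\|^2}{\int\phi_1(y-\sqrt sx)\,\mu(dx)}\,dy .
\]
This is bounded and weakly continuous in $\mu$ (compare \cite{WV}). Indeed, the integrand is weakly continuous for each $y$. It is dominated by $\int\|y-\sqrt sx\|^2\phi_1(y-\sqrt sx)\mu(dx)$, which is also weakly continuous and has integral $T$. So generalized dominated convergence applies.

Regard the conditional laws of $X$ given $\Theta$ as random measures. Their distributions are tight, by Markov's inequality and the weak compactness of the sets $\{\mu:\int\|x\|^2d\mu\le M\}$. A subsequence converges in distribution to a random measure $\mu$ with $\mE\int\|x\|^2d\mu\le TP$. Along it, $m(s)\to\mE\,m_\mu(s)$ for every $s>0$. The limit is the MMSE for $\Theta=\mu$ and $X$ drawn from $\mu$.
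\end{IEEEproof}

Suppose $\sigma>0$ and $c_T(P)=\Psi(P)$. Take schemes whose rates tend to $\Psi(P)$. By Lemma~\ref{lem:rigid}(ii), we may assume that their profiles converge to profiles $\rho_a\le\rho_b$. The integrand in \eqref{eq:rate} converges almost everywhere, and is bounded above by the integrable function $\Pr(G_1>s)/(1+ps)^2$. By Fatou's lemma, the thresholds of the limiting profiles maximize $D_p$ for almost every $p\in(0,P)$.

Let $w>0$ on the open interval $O$. A maximizing pair has no endpoint in $O$, since moving that endpoint outward would increase $D_p$. If either profile took different values at two points of $O$, its threshold would lie in $O$ for all $p$ between these values. So both profiles are constant on $O$, and by Lemma~\ref{lem:rigid}(i) they are constant everywhere. All thresholds are then $0$ or $\infty$. Since $\psi>0$, the pair $(0,\infty)$ is optimal for almost every $p\in(0,P)$. For such $p$,
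\begin{equation}\label{eq:both}
D_p(0,t)\ge0\quad\text{and}\quad D_p(t,\infty)\ge0\qquad\text{for all }t .
\end{equation}
Letting $p\to0$ in the first inequality and $p\to P$ in the second gives \eqref{eq:cond}.

Conversely, assume \eqref{eq:cond} and let $0<p<P$. The first inequality in \eqref{eq:both} follows from \eqref{eq:mix}. For the second, the function $\omega(x)=((1+Px)/(1+px))^2$ is bounded and increasing, and
\[
D_p(t,\infty)=\omega(t)D_P(t,\infty)+\int_t^\infty D_P(x,\infty)\,\omega'(x)\,dx\ge0 .
\]
Hence $\psi(p)=D_p(0,\infty)$, and $\Psi(P)=\mE\ln(1+G_1P)-\mE\ln(1+G_2P)$. By monotone convergence, this rate is approached by $X\sim\cCN(0,PI)$ with $U$ an increasingly fine quantization of $X$. Theorem~\ref{th:block} is proved.

\section{Fading Wire-tap Channel}\label{sec:fading}

In block $i$, the source sends $X_i\in\mathbb C^T$, and the destination and the wire-tapper receive
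\begin{equation}
Y_i=h_{1i}X_i+N_{1i},\qquad Z_i=h_{2i}X_i+N_{2i}.
\end{equation}
The noise vectors are $\cCN(0,I)$, independent across blocks and independent of the fading and the side information. We write $G_j=|h_j|^2$ and assume $\mE\ln(1+G_1)<\infty$.

The side information $\{S_i\}$ is a stationary ergodic process in a standard Borel space. Given this process, the pairs $(h_{1i},h_{2i})$ are independent across blocks, and the law of the $i$th pair is a fixed function of $S_i$. All three nodes learn $S_i$ at the start of block $i$. Each receiver also knows its own gain, and we write $\tY_i=(Y_i,h_{1i})$ and $\tZ_i=(Z_i,h_{2i})$. Nothing below changes if each receiver knows both gains. This model contains independent block fading with any public side information. With $T=1$ and $S_i=(h_{1i},h_{2i})$, it is the stationary ergodic model of \cite{LP}.

A code over $n$ blocks carries a uniform message $W$ of $nTR$ nats, using a stochastic encoder with $\sum_i\mE\|X_i\|^2\le nTP$. The secrecy capacity $C_T(P)$ is the supremum of the rates $R$ for which the error probability and $\frac1nI(W;\tZ^n,S^n)$ can both be made to vanish. A subscript $S$ indicates a quantity of Section~\ref{sec:block} computed from the conditional laws of $G_1$ and $G_2$ given $S$.

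The next lemma adapts the parallel-channel theorem of \cite{LP}, using the standard arguments of \cite{CK}.

\begin{lemma}\label{lem:code}
$C_T(P)=\sup\mE\big[c_{T,S}(P(S))\big]$, where the supremum is over allocations with $\mE[P(S)]\le P$.
\end{lemma}

\begin{IEEEproof}
We first deal with measurability. Each function $J$ is continuous, bounded and nondecreasing, so it belongs to the separable space $C[0,\infty]$. For each rational $x\ge0$, choose countably many schemes of power at most $x$ whose functions $J$ are dense among those of all such schemes. Time sharing with silence lowers any positive power at an arbitrarily small cost in $J$. Hence, for all $S$ and $p$, the value $c_{T,S}(p)$ is a supremum over the members of one countable list that have power at most $p$.

\emph{Converse.} Let $Q_i=(\tY^{i-1},\tZ_{i+1}^n)$. Fano's inequality, the secrecy constraint, and telescoping of $I(W;\tY^i,\tZ_{i+1}^n|S^n)$ give
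\begin{align*}
nTR-o(n)&\le I(W;\tY^n|S^n)-I(W;\tZ^n|S^n)\\
&=\sum_{i=1}^n\big[I(W;\tY_i|Q_i,S^n)-I(W;\tZ_i|Q_i,S^n)\big].
\end{align*}
Given $S^n$, the triple $(Q_i,W,X_i)$ is independent of the gains and noises of block $i$, so it is a scheme. The $i$th term is thus at most $T\,\mE\,c_{T,S_i}(P_i)$, where $P_i=\mE[\|X_i\|^2|S^n]/T$. By concavity, the sum is at most $nT\,\mE\,c_{T,S}(P(S))$ with $P(x)=\frac1n\sum_i\mE[P_i|S_i=x]$.

\emph{Achievability.} Fix an allocation. For each $S$, take the first listed scheme with power at most $P(S)$ and nearly optimal rate. Replace it by silence if its index is large, and time-share slightly with silence. At an arbitrarily small loss in average rate, we get finitely many schemes and a measurable choice $k(S)$ among them, with average power $P'<P$.

Take the schemes independent, let $Q$ and $U$ be the tuples of their components, and let the input be that of scheme $k(S)$. Put $I_1=I(U;\tY|Q,S)$ and $I_2=I(U;\tZ|Q,S)$. The average rate is $(I_1-I_2)/T$, and we may assume that it is positive.

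Draw $Q^n$ i.i.d., and draw codewords $U^n(W,W')$ independently given $Q^n$. Here $W'$ is private randomness of $n(I_2-\epsilon)^+$ nats, and the pair $(W,W')$ has $n(I_1-\epsilon)$ nats. The source draws $X_i$ from its conditional law given $(Q_i,U_i,S_i)$. The information densities of the blocks are integrable, stationary and ergodic. So threshold decoding recovers $(W,W')$ from $(\tY^n,S^n)$, and $W'$ from $(W,\tZ^n,S^n)$, with vanishing error probability. Conditioning throughout on $S^n$ and the codebook,
\[
I(W;\tZ^n)=I(W,W';\tZ^n)-I(W';\tZ^n|W)\le nI_2-n(I_2-\epsilon)+o(n).
\]
By Markov's inequality, the codebook meets the power constraint with probability at least $1-P'/P$. So some admissible codebook has error probability plus leakage per block at most $(\epsilon+o(1))/(1-P'/P)$. We let $n\to\infty$ and then $\epsilon\to0$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{th:main}
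Let $P>0$ and
\begin{equation}\label{eq:cinf}
C_\infty(P)=\max_{\mE[P(S)]\le P}\mE\big[\Psi_S(P(S))\big].
\end{equation}
For every $T\ge1$,
\begin{equation}\label{eq:main}
C_\infty(P)-\frac{11}{\sqrt T}\le C_T(P)\le C_\infty(P).
\end{equation}
If $\sigma_S=0$ almost surely, both capacities are zero. Otherwise the maximum in \eqref{eq:cinf} is attained by
\begin{equation}\label{eq:power}
P^*(S)=\begin{cases}\psi_S^{-1}(\lambda),&\text{if }\sigma_S>\lambda,\\0,&\text{otherwise,}\end{cases}
\end{equation}
with $\lambda>0$ determined by $\mE[P^*(S)]=P$. In this case, $C_T(P)=C_\infty(P)$ if and only if condition \eqref{eq:cond} holds for $w_S$ at power $P^*(S)$, for almost every $S$ with $P^*(S)>0$.
\end{theorem}

\begin{remark}
With full CSI, $w_S$ is the indicator of $[G_2,G_1)$ when $G_1>G_2$, and is nonpositive otherwise. Then
\[
\psi_S(p)=\Big(\frac{G_1}{1+pG_1}-\frac{G_2}{1+pG_2}\Big)^+
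\]
and the equality condition holds. This recovers the capacity and the power allocation of \cite[Theorem~2]{LP}.
\end{remark}

\begin{remark}
With $S=G_1$, Corollary~\ref{cor:one} applies with $(a,b)=(0,G_1)$. It gives $\Psi_S(p)=\mE[(\ln\frac{1+pG_1}{1+pG_2})^+|G_1]$, which is the formula of \cite{GLE}. With constant $S$ and $w\ge0$, we recover the capacity for ordered gains in \cite{LJ}.
\end{remark}

\begin{remark}
The equality condition does not involve $T$. Either Gaussian inputs achieve $C_\infty$ already in fast fading, or no finite coherence length achieves it.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
If $\sigma_S=0$ almost surely, then $\Psi_S\equiv0$, and the claim follows from Theorem~\ref{th:block} and Lemma~\ref{lem:code}. Assume otherwise. By Lemma~\ref{lem:thr}, the value \eqref{eq:power} is the unique maximizer of the concave function $\Psi_S(p)-\lambda p$. It is continuous in $\lambda$ and at most $1/\lambda$, and it increases to infinity as $\lambda\to0$ wherever $\sigma_S>0$. So a suitable $\lambda$ exists, and $P^*$ attains \eqref{eq:cinf}.

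Define
\[
\Lambda_T(S)=\Psi_S(P^*(S))-\lambda P^*(S)-\sup_{p\ge0}\,[c_{T,S}(p)-\lambda p].
\]
Theorem~\ref{th:block} gives $\Lambda_T\ge0$, and Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:sand}
\mE\Lambda_T(S)\le C_\infty(P)-C_T(P)\le\mE\big[\Psi_S(P^*(S))-c_{T,S}(P^*(S))\big].
\end{equation}
With Theorem~\ref{th:block}, this proves \eqref{eq:main} and the sufficiency of the condition.

If $C_T=C_\infty$, then $\Lambda_T(S)=0$ almost surely. A maximizing sequence for $c_{T,S}(p)-\lambda p$ is then also one for $\Psi_S(p)-\lambda p$, so it tends to $P^*(S)$. The concave function $c_{T,S}$ is continuous on $(0,\infty)$. Hence $c_{T,S}=\Psi_S$ at $P^*(S)$ whenever $P^*(S)>0$, and Theorem~\ref{th:block} gives \eqref{eq:cond}.
\end{IEEEproof}

An additive gap gives no information at low power. In that regime, however, the formula is exact to first order for every $T$. The proof uses on-off signaling, as is usual for capacity per unit cost \cite{Verdu,ELG}.

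\begin{theorem}\label{th:low}
For every $T\ge1$,
\[
\lim_{P\to0}\frac{C_T(P)}P=\operatorname{ess\,sup}\sigma_S .
\]
In particular, for $P>0$, we have $C_T(P)=0$ if and only if, almost surely, $\Pr(G_1>s|S)\le\Pr(G_2>s|S)$ for all $s$.
\end{theorem}

\begin{IEEEproof}
The upper bound follows from $\psi_S\le\sigma_S$. For the lower bound, fix $0\le\kappa<\operatorname{ess\,sup}\sigma_S$. There are rationals $0<a<b$ such that the event $\mathcal A=\{\int_a^bw_S>\kappa\}$ has positive probability.

For $c>0$, let $B_c(s)$ be the mutual information at gain $s$ of a scalar input that equals $\sqrt L$ with probability $\epsilon=e^{-cL}$ and is zero otherwise. The power and entropy bounds give $B_c(s)\le\epsilon\min\{sL,cL+1\}$. When the input is on, the log-likelihood ratio $\Gamma$ of on against off is normal with mean $sL$ and variance $2sL$. Keeping only the divergence of this input, we get
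\[
B_c(s)\ge-\epsilon\,\mE\ln(\epsilon+e^{-\Gamma})\ge\epsilon\big((s\wedge c)L-\sqrt{2sL}-\ln2\big).
\]
Hence $B_c(s)/(Le^{-cL})\to s\wedge c$ as $L\to\infty$.

Let $U$ be binary with $\Pr(U=1)=e^{-(b-a)L}$. If $U=1$, set the first symbol of the block to $\sqrt L$ with probability $e^{-aL}$. In all other cases, and in all other symbols, send zero. This scheme has power $p_L=Le^{-bL}/T$, and $TJ=B_b-e^{-(b-a)L}B_a$. Thus $J(s)/p_L\to s\wedge b-s\wedge a$, and $0\le J/p_L\le b+1/L$.

Use this scheme on $\mathcal A$ and stay silent elsewhere. By bounded convergence, the ratio of average rate to average power tends to $\mE[\int_a^bw_S|\mathcal A]>\kappa$. So $C_T(P)>\kappa P$ for some $P>0$. Both claims follow, because $C_T$ is concave and nondecreasing with $C_T(0)=0$.
\end{IEEEproof}

\begin{remark}
For constant $S$, the proof shows that one scalar fading channel can be less noisy than another only if their gains are stochastically ordered. For scalar channels, the hypothesis of \cite{Leroy} therefore coincides with stochastic ordering. The first example in Section~\ref{sec:num} shows that \eqref{eq:cond} is strictly weaker.
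\end{remark}

Our last result gives the exact first correction to the formula of \cite{GLE}. It involves the dispersion $V(x)=1-(1+x)^{-2}$ of the complex Gaussian channel \cite{PPV}.

\begin{theorem}\label{th:second}
Let $S=G_1$ and $P>0$. Let $G_2$ be independent of $G_1$, with continuous distribution function $F$, and assume $\Pr(G_1>G_2)>0$. Then, with $\varphi(\pm\infty)=0$,
\[
C_T(P)=C_\infty(P)-\frac1{\sqrt T}\,\mE\Big[\sqrt{V\big(G_1P^*(G_1)\big)}\ \varphi\big(\Phi^{-1}(F(G_1))\big)\Big]+o\Big(\frac1{\sqrt T}\Big).
\]
\end{theorem}

The coefficient is positive for Rayleigh fading. Hence the order $1/\sqrt T$ in \eqref{eq:main} is the best possible.

\section{Proof of Theorem \ref{th:second}}\label{sec:second}

Fix $G_1=g$ and drop the subscript $S$. Then $w(s)=F(s)$ for $s<g$ and $w(s)=F(s)-1$ for $s\ge g$, so $\psi(p)=D_p(0,g)$. Put $\bar p=P^*(g)$, $V=V(g\bar p)$ and $\kappa=\sqrt V\varphi(\Phi^{-1}(F(g)))$. We prove that
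\begin{equation}\label{eq:two}
\limsup_{T\to\infty}\sqrt T\,[\Psi(\bar p)-c_T(\bar p)]\le\kappa\le\liminf_{T\to\infty}\sqrt T\,\Lambda_T .
\end{equation}
The sequence on the left is at most $11$, and the one on the right is nonnegative. So the theorem follows from \eqref{eq:sand}, \eqref{eq:two} and Fatou's lemma. The case $\bar p=0$ is trivial, and we assume $\bar p>0$, which implies $g>0$.

We need two facts. Let $\xi$ be real normal with mean $0$ and variance $V$, and let $H_{\alpha,\beta}(x)=\alpha x^++\beta x^-$ for $\alpha,\beta\ge0$ not both zero. Differentiation in $z$ gives
\begin{equation}\label{eq:quant}
\inf_z\mE H_{\alpha,\beta}(\xi-z)=(\alpha+\beta)\sqrt V\,\varphi\Big(\Phi^{-1}\Big(\frac\alpha{\alpha+\beta}\Big)\Big).
\end{equation}
Next, for a fixed input $x$, define
\begin{equation}\label{eq:j}
j=\ln\frac{\phi_1(N)}{\phi_{1+gp}(\sqrt gx+N)}
=T\ln(1+gp)+\frac{g(\|x\|^2-Tp)+2\sqrt g\operatorname{Re}\langle x,N\rangle-gp(\|N\|^2-T)}{1+gp}.
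\end{equation}
Suppose $p\to\bar p$ and $\|x\|^2/T\to\bar p$. After rotating $x$ to have equal coordinates, the central limit theorem shows that $(j-\mE j)/\sqrt T$ converges in law to $\xi$. The variances are bounded, so the expectations of $1$-Lipschitz functions converge uniformly.

\subsection{Achievability}

Fix a real $z$ and let $M=\lceil(1+g\bar p)^Te^{z\sqrt T}\rceil$. Draw $M$ independent codewords from $\cCN(0,\bar pI)$ conditioned on $T-1\le\|x\|^2/\bar p\le T$. Let $Q$ be the codebook, $U$ a uniform index, and $X$ its codeword.

The conditioning event has probability of order $T^{-1/2}$. So the output density of a random codeword at gain $g$ is at most $O(\sqrt T)\,\phi_{1+g\bar p}$. Averaging over the other codewords as in Lemma~\ref{lem:tree}, and using \eqref{eq:j} with $p=\bar p$, we obtain
\begin{align*}
TJ(g)&\ge-\mE\ln\big(M^{-1}+O(\sqrt T)e^{-j}\big)\ge\mE[j\wedge\ln M]-O(\ln T)\\
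&=T\ln(1+g\bar p)-\sqrt T\,\mE(\xi-z)^++o(\sqrt T).
\end{align*}
For the wire-tapper, we use $J(s)\le\ln(1+s\bar p)$ when $s\le g$, and $TJ(s)\le\ln M$ when $s>g$. Since $\Psi(\bar p)=\ln(1+g\bar p)-\mE\ln(1+(G_2\wedge g)\bar p)$,
\[
\sqrt T\,[\Psi(\bar p)-r]\le\mE(\xi-z)^++(1-F(g))z+o(1)=\mE H_{F(g),1-F(g)}(\xi-z)+o(1).
\]
By \eqref{eq:quant}, this proves the first inequality in \eqref{eq:two}.

\subsection{Converse}

We may assume $0<F(g)<1$, and work along a subsequence on which $\sqrt T\Lambda_T$ converges to a finite limit inferior. Choose schemes with power $p_T$ and rate $r_T$ such that
\[
\epsilon_T:=\Psi(\bar p)-\lambda\bar p-(r_T-\lambda p_T)\le\Lambda_T+1/T=O(T^{-1/2}).
\]
Since $r_T-\lambda p_T$ is an average over $Q$, we may take $Q$ constant. We have $r_T\le\Psi(p_T)$, and $\bar p$ is the unique maximizer of $\Psi(p)-\lambda p$. Hence $p_T\to\bar p$ and $\epsilon_T\ge\Psi(p_T)-r_T$.

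\emph{Step 1: The MMSE drops near $g$.} Fix $0<\eta<g\wedge\psi(2\bar p)$ so small that $\alpha=F(g-\eta)$ and $\beta=1-F(g+\eta)$ are positive. Note that $\alpha+\beta\le1$. For $p\le2\bar p$ and $a\le b$,
\[
\psi(p)-D_p(a,b)\ge\alpha\int_{g-\eta}^g\frac{\one\{s>b\}}{(1+ps)^2}\,ds+\beta\int_g^{g+\eta}\frac{\one\{s<b\}}{(1+ps)^2}\,ds .
\]
For $a\le g$, this follows from the form of $w$. For $a>g$, the left side is at least $\psi(p)>\eta$ and the right side is at most $\eta$.

Let $m$ and $\rho$ be the MMSE and the profile of $X$, and let $d(s)=p_T/(1+sp_T)-m(s)\ge0$. Integrating over $0<p<p_T$ and using \eqref{eq:rho} and \eqref{eq:rate}, we get, for large $T$,
\begin{equation}\label{eq:loc}
\epsilon_T\ge\alpha\int_{g-\eta}^gd(s)\,ds+\beta\int_g^{g+\eta}m(s)\,ds .
\end{equation}
So there are $s_-\in(g-\eta,g)$ and $s_+\in(g,g+\eta)$, depending on $T$, with $d(s_-)\to0$ and $m(s_+)\to0$.

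\emph{Step 2: Information densities.} Couple the outputs by adding independent Gaussian noise and rescaling, so that $X\to Y_{s_+}\to Y_g\to Y_{s_-}$ is a Markov chain. With $\nu_s$ the density of $Y_s$, define
\[
L_s=\ln\frac{\nu_s(Y_s)}{\phi_{1+sp_T}(Y_s)},\qquad i_s=\ln\frac{\phi_1(Y_s-\sqrt sX)}{\nu_s(Y_s)},\qquad A=L_g-L_{s_-},\qquad B=i_{s_+}-i_g .
\]
Then $\mE L_s=T\int_0^sd$ and $\mE i_s=T\int_0^sm$. By \eqref{eq:loc}, $T\epsilon_T\ge\alpha\mE A+\beta\mE B$.

Weighting by $e^{-L_g}$ gives $Y_g$ the density $\phi_{1+gp_T}$, and hence gives $Y_{s_-}$ the density $\phi_{1+s_-p_T}$. So $\mE e^{-A}=1$. Weighting by $e^{-i_{s_+}}$ makes $X$ independent of the outputs and preserves their marginal laws. So $\mE e^{-B}=1$. Therefore $\mE A^-\le1$ and $\mE B^-\le1$. Since $(A-B)^+\le A+A^-+B^-$ and $(A-B)^-\le B+A^-+B^-$, we obtain
\begin{equation}\label{eq:H}
T\epsilon_T\ge\mE H_{\alpha,\beta}(A-B)-2,\qquad A-B=j-(L_{s_-}+i_{s_+}),
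\end{equation}
where $j=L_g+i_g$ is given by \eqref{eq:j} with $x=X$ and $p=p_T$.

\emph{Step 3: The term $L_{s_-}+i_{s_+}$ is nearly a function of $X$.} Following an idea of \cite{PV}, we use the Gaussian Poincar\'e inequality, $\operatorname{Var}f(N)\le\frac12\mE\|\nabla f(N)\|^2$. Let $\hat X=\mE[X|Y_s]$. For fixed $X$, the gradients of $i_s$ and $L_s$ with respect to the noise are
\[
2\sqrt s\,(X-\hat X)\qquad\text{and}\qquad2\sqrt s\,\Big(\hat X-\frac{\sqrt s\,p_T}{1+sp_T}Y_s\Big).
\]
Their mean squared norms are $4sTm(s)$ and, by orthogonality, $4sTd(s)$. By the choice of $s_\pm$, we have $\mE\operatorname{Var}(L_{s_-}+i_{s_+}|X)=o(T)$. Hence \eqref{eq:H} yields
\begin{equation}\label{eq:H2}
T\epsilon_T\ge\mE\Big[\inf_z\mE\big[H_{\alpha,\beta}(j-z)\,\big|\,X\big]\Big]-o(\sqrt T).
\end{equation}

\emph{Step 4: The norm of $X$ concentrates.} Since $d(s_-)\to0$, we have $p_T-\rho(s_-)\to0$. For $s\le s_-$, the monotonicity of $\rho$ gives $d(s)\le p_T-\rho(s_-)$. Thus the divergence $\mE L_{s_-}$ of $\nu_{s_-}$ from $\phi_{1+s_-p_T}$ is $o(T)$. An event that is exponentially unlikely under the Gaussian density therefore has vanishing probability under $\nu_{s_-}$. It follows that $\|Y_{s_-}\|^2/T-(1+s_-p_T)\to0$ in probability. Also $\|Y_{s_-}\|^2-s_-\|X\|^2-T$ has mean zero and variance $O(T)$. As $s_->g-\eta>0$, we conclude that $\|X\|^2/T\to\bar p$ in probability.

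We can now apply the central limit statement after \eqref{eq:j} in \eqref{eq:H2}, conditionally on $X$. It gives
\[
\liminf\sqrt T\,\epsilon_T\ge\inf_z\mE H_{\alpha,\beta}(\xi-z).
\]
By \eqref{eq:quant} and the continuity of $F$, the right side tends to $\kappa$ as $\eta\to0$. This proves the second inequality in \eqref{eq:two}, and hence the theorem.

\section{Numerical Results}\label{sec:num}

Our first example has no CSI at the source. Let $G_1$ be uniform on $\{1,5/2\}$. Let $G_2=2$ with probability $2/3$, and $G_2=0$ otherwise. Then $w$ equals $1/3$, $-1/6$ and $1/2$ on $[0,1)$, $[1,2)$ and $[2,5/2)$, so the gains are not ordered. The quantity $D_p(1,\infty)$ has the sign of $1-2p$. An optimal pair is $(0,\infty)$ for $p\le1/2$ and $(0,1)$ for $p>1/2$. For $P\le1/2$, condition \eqref{eq:cond} holds, and for every $T\ge1$,
\[
C_T(P)=\tfrac12\ln\big[(1+P)(1+\tfrac52P)\big]-\tfrac23\ln(1+2P).
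\]
For $P>1/2$ and every finite $T$,
\[
C_T(P)<C_\infty(P)=C_\infty(\tfrac12)+\tfrac13\ln\tfrac{2(1+P)}3 .
\]
At $P=10$, we get $C_\infty=0.810$ nats. A Gaussian input gives $0.798$, and the upper bound obtained by replacing $w$ with $w^+$ is $0.906$.

Our second example is Rayleigh fading with quantized feedback. Let $G_1$ and $G_2$ be independent exponential variables with mean $1$, and let $S$ indicate which interval $[x,y)$ of a fixed nontrivial partition contains $G_1$. On the lowest interval, $w_S\le0$. On every other interval, Corollary~\ref{cor:one} applies with
\[
a=0,\qquad b=\ln\big(1+e^y(1-e^{-x})\big).
\]
If $y$ is finite, then $x<b<y$. So the optimal signaling within a block has a rate that the destination sometimes cannot decode from that block alone. With one feedback bit and threshold $x$, only the top interval is used, and there $w_S\ge0$. Hence, for every $T\ge1$,
\[
C_T(P)=e^{-x}\int_0^\infty e^{-s}\ln\frac{1+(s+x)Pe^x}{1+sPe^x}\,ds .
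\]

Our last example is the channel of \cite{LYT}, with $G_1=1$ and $G_2$ exponential with mean $1$. Theorem~\ref{th:low} gives the slope $1/e$ at $P=0$ for every $T$. Theorem~\ref{th:second} gives
\[
C_T(P)=\int_0^1\frac{P(1-e^{-s})}{1+Ps}\,ds-\kappa_0\sqrt{\frac{V(P)}T}+o(T^{-1/2}),\qquad\kappa_0=\varphi\big(\Phi^{-1}(1-e^{-1})\big)\approx0.377 .
\]

\section{Conclusions}

We have determined the secrecy capacity of the fading wire-tap channel with long coherence blocks, for arbitrary fading distributions and arbitrary public side information at the source. The same formula approximates the capacity at every coherence length, with a universal error of the optimal order $1/\sqrt T$. It is exact at finite length precisely under an explicit condition, and it always gives the correct low-power slope. The constant $11$ has not been optimized. When the condition fails, the exact capacity at a fixed finite coherence length remains open.

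\end{document}
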